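# Gravitational radiation reaction on compact binaries at the fifth-and-a-half post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the radiation-reaction force on two non-spinning compact bodies at the fifth-and-a-half post-Newtonian (5.5PN) order, three orders beyond the Burke–Thorne force. Derivations from the field equations had so far reached 4.5PN order. The result holds for arbitrary orbits in an arbitrary inertial frame, and no balance law is assumed. The force has an instantaneous part and a hereditary part due to tails of tails. It implies the balance laws for energy, angular momentum, linear momentum and center of mass through 5.5PN order. We put the equations of motion in a manifestly Poincaré-covariant form, in which the relative motion obeys a closed equation that does not involve the recoil. In particular, the non-local recoil term recently found at 4.5PN order amounts to a change of time parameter along the relative orbit. We give the relative force in closed form, together with its circular limit.

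## I. Introduction

### A. Overview

This paper determines the term of order $c^{-11}$ in the equations of motion (EOM) of a compact binary. It is the fourth term in the series of odd powers of $1/c$ that begins with the 2.5PN radiation-reaction (RR) force of Burke and Thorne [1]. The even orders also contain radiative effects, at 4PN [2] and 5PN [3]. They have been studied elsewhere and are not treated here.

Two routes lead to the RR force. The flux-balance method of Iyer and Will [4] was extended to 4.5PN order by Gopakumar, Iyer and Iyer (GII) [5]. Bini and Damour [6] recast it in effective-one-body (EOB) variables, where it has reached 3PN relative order [7]. This method takes the balance laws as a hypothesis and describes only the relative motion.

The second route starts from the field equations. It reached 4.5PN order in effective field theory (EFT) [8], in the extended Burke–Thorne coordinates of Blanchet, Faye and Trestini (BFT) [9], and in harmonic coordinates [10]. The resulting orbits were computed in [11]. BFT also found that, in the center-of-mass (CM) frame of matter plus radiation, the 4.5PN acceleration contains the time integral of the linear momentum flux. They concluded that the local ansatz of GII has to be modified.

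We follow the second route one order further. A direct iteration of the RR metric to 3PN relative order would be very long, and we replace it by a surface integral. A new feature of this order is that the instantaneous force mixes with a hereditary tail-of-tail term, so both must be computed in the same scheme. Our results are:

1. the 5.5PN force in a general frame, Eqs. (4.1)–(4.3), and the balance laws it implies;
2. a covariant form of the EOM, Eqs. (6.2)–(6.5), in which the recoil decouples from the relative motion;
3. the explicit relative force, Eqs. (7.5), (7.8) and (7.9), and its circular limit (8.4).

Several ingredients are due to others. The multipolar form of the RR Lagrangian is familiar in EFT [8, 12]. The conservative tail-of-tail action was derived in [13], and its causal completion, in dimensional regularization, in [14]; we need it in the scheme in which the 3PN quadrupole is known. Symplectic currents [15] have been applied to balance laws in self-force theory [16]. Poincaré symmetry was used to separate recoil from relative motion in the scattering problem in [17]. Our gauge choice in Sec. VII follows [6].

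Section II derives the coupling of the binary to the reaction field, and Sec. III the tail-of-tail part of that field. Section IV states the force and Sec. V the balance laws. Section VI passes to the comoving frame. Section VII makes the relative force explicit, and Sec. VIII treats circular orbits. The Appendix lists the data needed to check Sec. VII.

### B. Notation

1. $L=i_1\cdots i_\ell$ is a multi-index. Hats and angular brackets on indices denote the symmetric trace-free projection. We write $f^{(n)}=d^nf/dt^n$ and $O(n)=O(c^{-n})$.

2. We set $\langle f\rangle_\ell=\int_{-1}^1d\zeta\,\delta_\ell(\zeta)f(t+\zeta|\mathbf x|/c)$, where $\delta_\ell\propto(1-\zeta^2)^\ell$ has unit integral. It is always understood as its PN series, which contains only even time derivatives.

3. The bodies have masses $m_A$, positions $\mathbf y_A$ and velocities $\mathbf v_A$, and $z=(\mathbf y_A,\mathbf v_A)$. We use $m=m_1+m_2$, $\mu=m\nu=m_1m_2/m$ and $\Delta=(m_1-m_2)/m$. From Sec. IV on, $\mathbf x=r\mathbf n$ and $\mathbf v$ are the relative position and velocity, and
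$$u=\frac{Gm}{rc^2},\qquad w=\frac{v^2}{c^2},\qquad q=\frac{\dot r^2}{c^2}.$$

4. A quantity is *local* if it depends only on $z(t)$ and, possibly, on the reactive moments of Sec. II and their derivatives at time $t$. The sign $\simeq$ means equality up to the time derivative of a local quantity.

5. A *shift* is a redefinition $\mathbf y_A\to\mathbf y_A+\boldsymbol\xi_A$, with $\boldsymbol\xi_A=O(5)$ local and of odd order. Shifts express the coordinate freedom of the RR force. Any local redefinition of $z$ of this order induces a shift, namely its position component.

## II. The reaction field in the near zone

### A. Framework and power counting

Like BFT, we work with formal matched post-Minkowskian and PN expansions [18], and with regularized point masses. We use three established properties of this framework.

(i) Up to a coordinate change, the exterior metric is a retarded functional of the canonical moments $M_L$ and $S_L$. An arbitrary length $r_0$ enters it through logarithms only. Consider a quantity with the dimension and index structure of a moment. By dimensional analysis, a term in it made of $n$ moments carries the factor [19]
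$$\frac{G^{n-1}}{c^{3(n-1)+2k}}.\tag{2.1}$$
Here $k$ is the number of contracted pairs of indices, and $S_L$ is counted as its dual tensor, which has $\ell+1$ indices.

(ii) The near-zone metric is obtained by iterating the matter source together with a linearized vacuum solution that is regular at the origin. The iteration is time-symmetric and local in time, and it generates only even relative powers of $1/c$. In the extended Burke–Thorne gauge the regular solution is [9]
$$\delta g_{00}=\frac{2V}{c^2},\qquad \delta g_{0i}=-\frac{4V_i}{c^3},\qquad \delta g_{ij}=\frac{2V}{c^2}\delta_{ij}+\frac{4V_{ij}}{c^4},$$
where
$$\begin{aligned}
V&=\sum_{\ell\ge2}\eta_\ell\,a_\ell\,\hat x_L\langle\mathcal M_L^{(2\ell+1)}\rangle_\ell,\\
V_i&=-\sum_{\ell\ge2}\eta_\ell\Big[\frac{(2\ell+1)a_\ell}{(\ell+1)(2\ell+3)}\hat x_{iL}\langle\mathcal M_L^{(2\ell+2)}\rangle_{\ell+1}-\frac{b_\ell}{4}\varepsilon_{iab}\hat x_{aL-1}\langle\mathcal S_{bL-1}^{(2\ell+1)}\rangle_\ell\Big],\\
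V_{ij}&=\sum_{\ell\ge2}\eta_\ell\frac{2\ell+1}{\ell+2}\Big[\frac{a_\ell\,\hat x_{ijL}\langle\mathcal M_L^{(2\ell+3)}\rangle_{\ell+2}}{(\ell+1)(2\ell+5)}-\frac{b_\ell\,\varepsilon_{ab(i}\hat x_{j)aL-1}\langle\mathcal S_{bL-1}^{(2\ell+2)}\rangle_{\ell+1}}{2(2\ell+3)}\Big],
\end{aligned}\tag{2.2}$$
and
$$\eta_\ell=\frac{(-)^{\ell+1}G}{c^{2\ell+1}},\quad a_\ell=\frac{(\ell+1)(\ell+2)}{(\ell-1)\ell\,\ell!\,(2\ell+1)!!},\quad b_\ell=\frac{4\ell(\ell+2)}{(\ell-1)(\ell+1)!\,(2\ell+1)!!}.\tag{2.3}$$
We call $\mathcal M_L$ and $\mathcal S_L$ the *reactive moments*. Matching makes them equal to $M_L$ and $S_L$ plus non-linear terms of the type (2.1).

(iii) Without the field (2.2), the iteration gives the conservative 3PN solutions $\Phi_z$, which we take in standard harmonic coordinates. Their dynamics is Poincaré invariant and derives from a Lagrangian $\mathcal L_{\rm cons}$ [20]. Their moments are local functions $M_L(z)$ and $S_L(z)$. The canonical and source moments have the same even-order parts at this accuracy [21].

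We can now list what contributes at order $c^{-11}$. The moment $\mathcal M_L$ first acts at order $2\ell+1$, and $\mathcal S_L$ at order $2\ell+3$.

- Terms with $n=1$ in the reactive moments act at odd orders. We need $\ell\le5$ for mass moments and $\ell\le4$ for current moments.
- Terms with $n=2$ (tails and memory) act at even orders, starting from $c^{-8}$.
- Terms with $n=3$ act at order $c^{-11}$ only if they belong to $\mathcal M_{ij}$ and have $k=0$. The candidates are $M\times M\times M_{ij}$ and $M\times M_i\times M_j$. The second belongs to a uniformly moving Schwarzschild field and gives no reaction.
- Terms quadratic in the reaction field have orders $10,12,13,\dots$, and cubic ones start at order 15. This includes the RR corrections to the moments and to their time derivatives.

The odd part of the EOM through $c^{-11}$ is therefore the linear response of $\Phi_z$ to the field (2.2). The only non-linear term needed in the reactive moments is $M^2\times M_{ij}$.

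### B. Coupling of the binary to the reaction field

We show that, up to a shift and with the required accuracy, this response derives from the Lagrangian
$$\mathcal L_{\rm RR}=\sum_{\ell\ge2}\eta_\ell\Big[a_\ell\,M_L(z)\,\mathcal M_L^{(2\ell+1)}(t)+\frac{b_\ell}{c^2}S_L(z)\,\mathcal S_L^{(2\ell+1)}(t)\Big],\tag{2.4}$$
in which the reactive moments are treated as prescribed functions of time.

Two solutions $\delta_1,\delta_2$ of the Einstein–matter equations linearized about $\Phi_z$ define a conserved symplectic current [15]. If one of them is pure gauge, the flux of this current through a sphere is a total time derivative.

Integrate the conservation law over a ball of radius $R$ that contains the binary and lies in the near zone. Expand in powers of $R$ and $\ln(R/r_0)$, and keep the constant term. This gives
$$\frac{d\Omega}{dt}=\mathcal W,\tag{2.5}$$
where $\Omega$ is the volume term and $\mathcal W$ the inward flux. For $\delta_1$ we take an arbitrary variation within the family $\Phi_z$, at fixed masses. For $\delta_2$ we take the perturbation caused by (2.2), which displaces the orbit by $\delta_2z(t)$.

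*The volume term.* By (ii), the perturbed fields at time $t$ are those of $\Phi_{z+\delta_2z}$ plus a local term linear in the reactive moments. Hence
$$\Omega=\Omega_{ab}(z)\,\delta_1z^a\,\delta_2z^b+\beta_a\,\delta_1z^a,\tag{2.6}$$
with $\beta_a$ local. Here $\Omega_{ab}$ is the restriction of the symplectic form of the field theory to the family $\Phi_z$. It is the symplectic form of $\mathcal L_{\rm cons}$, because the conservative action is the field action evaluated on the time-symmetric solution.

*The surface term at linear order.* The flux $\mathcal W$ depends only on the exterior field. Neglect at first the background curvature. Then $\delta_1$ is the linear field of any conserved compact source $T^{\alpha\beta}$ whose moments are $\delta_1M_L$ and $\delta_1S_L$. Green's identity gives
$$\mathcal W\simeq\frac12\int d^3x\,T^{\alpha\beta}\delta g_{\alpha\beta}=\int d^3x\Big[\sigma V-\frac4{c^2}\sigma_iV_i+\frac2{c^4}\sigma_{ij}V_{ij}\Big],\tag{2.7}$$
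with $\sigma=(T^{00}+T^{ii})/c^2$, $\sigma_i=T^{0i}/c$ and $\sigma_{ij}=T^{ij}$.

Insert (2.2) and integrate by parts in time. The coefficients of $\eta_\ell a_\ell\mathcal M_L^{(2\ell+1)}$ and of $\eta_\ell b_\ell\mathcal S_L^{(2\ell+1)}/c^2$ are, respectively,
$$\begin{aligned}
&\int d^3x\Big[\hat x_L\langle\sigma\rangle_\ell-\frac{4(2\ell+1)\,\hat x_{iL}\langle\dot\sigma_i\rangle_{\ell+1}}{c^2(\ell+1)(2\ell+3)}+\frac{2(2\ell+1)\,\hat x_{ijL}\langle\ddot\sigma_{ij}\rangle_{\ell+2}}{c^4(\ell+1)(\ell+2)(2\ell+5)}\Big],\\
&\int d^3x\,\varepsilon_{ab\langle i_\ell}\Big[\hat x_{L-1\rangle a}\langle\sigma_b\rangle_\ell-\frac{(2\ell+1)\,\hat x_{L-1\rangle ac}\langle\dot\sigma_{bc}\rangle_{\ell+1}}{c^2(\ell+2)(2\ell+3)}\Big].
\end{aligned}\tag{2.8}$$
These are the exact mass and current moments of linearized gravity [22], so they equal $\delta_1M_L$ and $\delta_1S_L$. Thus $\mathcal W\simeq\delta_1\mathcal L_{\rm RR}$ at this order.

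*Non-linear corrections to the surface term.* Outside the binary, and up to gauge, $\delta_2$ has two parts. One is linear in the reactive moments. The other varies the moments by $\delta_2M_L,\delta_2S_L=O(5)$. In the contribution of either part, (ii) allows only odd $n$ in (2.1).

For the first part, integrate by parts until the reactive moments appear as in (2.4). Their coefficients then have the dimension of a moment. The first correction has $n=3$ and $k=0$, is of relative order $c^{-6}$, and matters only for the mass quadrupole. There are three possibilities:

- Terms containing $\delta_1M$ are of higher order, because $\delta_1M=O(2)$.
- Terms with two mass dipoles are constant. Multiplied by $\mathcal M_{ij}^{(5)}$, they give total derivatives.
- The remaining term is $\kappa\,G^2M^2\delta_1M_{ij}^{(2)}/c^6$, with $\kappa$ a pure number.

Two integrations by parts absorb the last term into the redefinition $\mathcal M_{ij}\to\mathcal M_{ij}+\kappa G^2M^2\mathcal M_{ij}^{(2)}/c^6$. From now on $\mathcal M_{ij}$ is normalized in this way. Section III computes it directly in this normalization, so $\kappa$ is never needed.

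The contribution of the second part is an energy, so its prefactor is $c^2$ times (2.1), with $n\ge3$. It is $O(13)$ unless $n=3$ and $k\le1$. In those cases only $M$ and $M_i$ occur. The two factors not varied by $\delta_2$ form a polynomial in $t$ of degree at most $2k$, while there are $2k+2$ time derivatives in all. These terms are therefore total derivatives.

*Conclusion.* After moving all total derivatives into $\beta_a$, Eq. (2.5) reads
$$\frac{d}{dt}\big[\Omega_{ab}\,\delta_1z^a\,\delta_2z^b+\beta_a\,\delta_1z^a\big]=\delta_1\mathcal L_{\rm RR}.\tag{2.9}$$
Since $\Omega_{ab}$ is invertible, a local redefinition of $z$ removes $\beta_a$. What remains, for all twelve variations $\delta_1$, is Lagrange's equation for the variation of constants with disturbing function $\mathcal L_{\rm RR}$. This establishes (2.4).

## III. The tail-of-tail reaction field

The term $M^2\times M_{ij}$ is a property of the exterior metric. It can be computed for an arbitrary function $M_{ij}(t)$, regarded as the moment of a retarded linear perturbation $\Psi$ of the Schwarzschild metric.

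The time-integrated symplectic flux of the pair $(\partial_t\Psi,\Psi)$ is the same through every sphere. In the near zone, write $\Psi=\Psi_{\rm s}[M_{ij}]+\Psi_{\rm r}[\mathcal M_{ij}]$, where both parts are built with local time-symmetric operators.

The two diagonal contributions to the flux are local quadratic forms that are odd under time reversal, so they integrate to zero. The two mixed contributions are equal, and each is given by (2.4) with $M_{ij}$ replaced by $\dot M_{ij}$. At null infinity the flux depends only on the radiative quadrupole $U_{ij}$, with a coefficient fixed by the case $M=0$. Therefore
$$\int dt\,M_{ij}^{(3)}\mathcal M_{ij}^{(3)}=\int dt\,U_{ij}^{(1)}U_{ij}^{(1)}.\tag{3.1}$$
This is an identity of the vacuum equations, and it makes no assumption on the motion of the bodies.

With the same scale $r_0$ as in the 3PN moments, the radiative quadrupole is [19, 23]
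$$\begin{aligned}
U_{ij}={}&M_{ij}^{(2)}+\frac{2GM}{c^3}\int_0^\infty d\tau\Big[\ln\frac{c\tau}{2r_0}+\frac{11}{12}\Big]M_{ij}^{(4)}(t-\tau)\\
&+\frac{2G^2M^2}{c^6}\int_0^\infty d\tau\Big[\ln^2\frac{c\tau}{2r_0}+\frac{57}{70}\ln\frac{c\tau}{2r_0}+\frac{124627}{44100}\Big]M_{ij}^{(5)}(t-\tau).
\end{aligned}\tag{3.2}$$
Take $M_{ij}\propto e^{st}$ with $\mathrm{Re}\,s>0$, and put $\epsilon=GMs/c^3$ and $\lambda=\gamma_{\rm E}+\ln(2sr_0/c)$. The Laplace transforms of the logarithm and of its square are $-\lambda/s$ and $(\lambda^2+\pi^2/6)/s$. Thus $U_{ij}=s^2TM_{ij}$, with
$$T=1+2\epsilon\Big(\frac{11}{12}-\lambda\Big)+2\epsilon^2\Big(\lambda^2-\frac{57}{70}\lambda+\frac{\pi^2}6+\frac{124627}{44100}\Big).\tag{3.3}$$
At a real frequency, $s=-i\varpi$ with $\varpi>0$, we have $\epsilon=-i|\epsilon|$ and $\lambda=\lambda_{\rm R}-i\pi/2$ with $\lambda_{\rm R}$ real. The squared logarithms cancel in the modulus:
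$$|T|^2=1+2\pi|\epsilon|+|\epsilon|^2\Big(\frac{4\pi^2}3-\frac{428}{105}\lambda_{\rm R}-\frac{116761}{14700}\Big).\tag{3.4}$$

Now write $\mathcal M_{ij}=\mathcal TM_{ij}$. The function $\mathcal T$ is real for real $s$, and analytic for $\mathrm{Re}\,s>0$ by causality. It depends on $r_0$ only through powers of $\ln r_0$. Hence
$$\mathcal T=1+\epsilon P_1(\lambda)+\epsilon^2P_2(\lambda)+\dots,\tag{3.5}$$
with real polynomials $P_n$. Equation (3.1) states that $\mathrm{Re}\,\mathcal T=|T|^2$.

The map $P(\lambda)\mapsto\mathrm{Re}\,P(\lambda-i\pi/2)$ preserves the leading term of a real polynomial, so it is injective. This determines $P_2$ completely:
$$P_2=\frac{428}{105}\lambda-\frac{4\pi^2}3+\frac{116761}{14700}.\tag{3.6}$$
At the previous order the same argument gives $P_1=-4\lambda+\text{const}$, in agreement with the 4PN tail [2]. In the time domain, (3.6) becomes
$$\mathcal M_{ij}^{\rm tt}=-\frac{428}{105}\frac{G^2M^2}{c^6}\int_0^\infty d\tau\Big[\ln\frac{c\tau}{2r_0}+\frac{35\pi^2}{107}-\frac{116761}{59920}\Big]M_{ij}^{(3)}(t-\tau).\tag{3.7}$$

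## IV. The radiation-reaction force at 5.5PN order

### A. Equations of motion in a general frame

Truncating (2.4) gives
$$\begin{aligned}
\mathcal L_{\rm RR}={}&-\frac{G}{5c^5}M_{ij}\mathcal M_{ij}^{(5)}+\frac G{c^7}\Big[\frac1{189}M_{ijk}\mathcal M_{ijk}^{(7)}-\frac{16}{45}S_{ij}\mathcal S_{ij}^{(5)}\Big]\\
&-\frac G{c^9}\Big[\frac1{9072}M_{ijkl}\mathcal M_{ijkl}^{(9)}-\frac1{84}S_{ijk}\mathcal S_{ijk}^{(7)}\Big]\\
&+\frac G{c^{11}}\Big[\frac1{594000}M_{ijklm}\mathcal M_{ijklm}^{(11)}-\frac4{14175}S_{ijkl}\mathcal S_{ijkl}^{(9)}\Big].
\end{aligned}\tag{4.1}$$
The moments in the four successive groups are needed at 3PN, 2PN, 1PN and Newtonian accuracy. In any inertial frame, the odd-order terms of the EOM through $c^{-11}$ follow by order reduction from
$$\frac{\delta\mathcal L_{\rm cons}}{\delta y_A^i}+\frac{\partial\mathcal L_{\rm RR}}{\partial y_A^i}-\frac d{dt}\frac{\partial\mathcal L_{\rm RR}}{\partial v_A^i}=0.\tag{4.2}$$
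After the variation one sets $\mathcal M_{ij}=M_{ij}+\mathcal M_{ij}^{\rm tt}$, and $\mathcal M_L=M_L$, $\mathcal S_L=S_L$ for the other moments. The hereditary part of the acceleration is
$$a_{A,\rm tt}^i=\frac{856}{525}\frac{G^3m^2}{c^{11}}\,y_A^j\int_0^\infty d\tau\Big[\ln\frac{c\tau}{2r_0}+\frac{35\pi^2}{107}-\frac{116761}{59920}\Big]M_{ij}^{(8)}(t-\tau).\tag{4.3}$$
We show in Sec. VI that only the CM expressions of the moments are needed in practice. They are given in Eqs. (3.1)–(3.5) of [21].

### B. Checks

*Comparison with BFT.* For instance, the current octupole term in (4.1) gives
$$a_1^i=\frac G{c^9}\Big[\frac1{84}\varepsilon_{iab}y_1^{ajk}S_{bjk}^{(8)}+\frac1{42}v_1^ay_1^{bj}\big(\varepsilon_{ibk}S_{ajk}^{(7)}+\varepsilon_{iak}S_{bjk}^{(7)}-\varepsilon_{abk}S_{ijk}^{(7)}\big)\Big],$$
where $y_1^{ab}=y_1^ay_1^b$, and so on. These are exactly the current octupole terms in the 4.5PN acceleration of [9]. Further comparisons are made in Secs. VI B and VII B.

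*The scale $r_0$.* The 3PN quadrupole of [21] satisfies
$$\frac{\partial M_{ij}}{\partial\ln r_0}=-\frac{214}{105}\frac{G^2m^2}{c^6}M_{ij}^{(2)}.$$
By (3.7), $\partial\mathcal M_{ij}/\partial\ln r_0$ is the opposite of this. The change of (4.1) is therefore proportional to $M_{ij}\mathcal M_{ij}^{(7)}-M_{ij}^{(2)}\mathcal M_{ij}^{(5)}\simeq0$. So $r_0$ drops out up to a shift. This cancellation tests Secs. II B and III against each other at order $c^{-11}$.

*The conservative part.* Equation (3.6) predicts the imaginary part $\frac{214\pi}{105}|\epsilon|^2$ in $\mathcal T$, which describes a conservative force. On a circular orbit of frequency $\omega$, the oscillating quadrupole has $M_{ij}M_{ij}=\mu^2r^4/2$. With the factor $1/2$ appropriate to a self-interaction, the Hamiltonian changes by
$$\delta H=\frac G{10c^5}\,\frac{214\pi}{105}\,\frac{G^2m^2}{c^6}(2\omega)^7\,\frac{\mu^2r^4}2=\frac{\mu c^2}2\,\frac{13696\pi}{525}\,\nu\,u^{13/2}.$$
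This reproduces the known 5.5PN coefficient $13696\pi/525$ of the EOB radial potential [13].

## V. Flux-balance laws

Let $C$ be one of the ten conservative charges $E$, $J^i$, $P^i$ and $G^i-tP^i$. Let $\delta_Cf=\{f,C\}$ be the transformation that it generates. The perturbing Hamiltonian is $-\mathcal L_{\rm RR}$, so
$$\frac{dC}{dt}\simeq\delta_C\mathcal L_{\rm RR},\tag{5.1}$$
where $\delta_C$ acts on $M_L$ and $S_L$ only.

For $C=E$ we have $\delta_CM_L=\dot M_L$, and for $C=J^i$ the moments are rotated. After $\ell$ integrations by parts, the right side of (5.1) is minus
$$\begin{aligned}
\mathcal F_E&=\sum_{\ell\ge2}\frac G{c^{2\ell+1}}\Big[a_\ell M_L^{(\ell+1)}\mathcal M_L^{(\ell+1)}+\frac{b_\ell}{c^2}S_L^{(\ell+1)}\mathcal S_L^{(\ell+1)}\Big],\\
\mathcal F_J^i&=\sum_{\ell\ge2}\frac{G\,\ell}{c^{2\ell+1}}\,\varepsilon_{iab}\Big[a_\ell M_{aL-1}^{(\ell)}\mathcal M_{bL-1}^{(\ell+1)}+\frac{b_\ell}{c^2}S_{aL-1}^{(\ell)}\mathcal S_{bL-1}^{(\ell+1)}\Big].
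\end{aligned}\tag{5.2}$$
The instantaneous parts are the standard multipolar fluxes [21, 23]. Since $\mathrm{Re}\,\mathcal T=|T|^2$, the hereditary parts have the same time integrals as the tail-of-tail plus tail-squared fluxes at infinity.

Under translations and boosts the moments transform as in linearized theory, up to non-linear terms. By the counting (2.1), the only such terms at our accuracy are constants added to $M_{ij}$, built from $M$ and $M_i$. They contribute total derivatives. The term $\mathcal M_{ij}^{\rm tt}$ also contributes a total derivative, because the Newtonian $\delta_CM_{ij}$ is a polynomial in $t$ of degree at most two.

The question is thus reduced to linearized theory. There, by (2.7), $\int\mathcal L_{\rm RR}\,dt$ is the pairing of two conserved sources through the half-retarded minus half-advanced Green function. In particular it is Poincaré invariant, a fact used again in Sec. VI.

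By Noether's identity, the radiated amount of $C$ is minus the pairing of $\delta_CT^{\alpha\beta}$ with the retarded field of $T^{\alpha\beta}$. The time-symmetric Green function drops out of this pairing, because it is symmetric and invariant. Hence the radiated amount equals $-\int\delta_C\mathcal L_{\rm RR}\,dt$, for arbitrary moments.

The linearized fluxes are [24]
$$\begin{aligned}
\mathcal F_P^i&=\sum_{\ell\ge2}\frac G{c^{2\ell+3}}\Big[p_\ell M_{iL}^{(\ell+2)}M_L^{(\ell+1)}+\frac{2b_\ell}\ell\varepsilon_{iab}M_{aL-1}^{(\ell+1)}S_{bL-1}^{(\ell+1)}+\frac{p'_\ell}{c^2}S_{iL}^{(\ell+2)}S_L^{(\ell+1)}\Big],\\
\mathcal F_G^i&=\sum_{\ell\ge2}\frac{G(\ell+1)}{c^{2\ell+3}}\Big[p_\ell M_{iL}^{(\ell+1)}M_L^{(\ell+1)}+\frac{p'_\ell}{c^2}S_{iL}^{(\ell+1)}S_L^{(\ell+1)}\Big],
\end{aligned}\tag{5.3}$$
with $p_\ell=2(\ell+1)a_{\ell+1}$ and $p'_\ell=2\ell(\ell+2)b_{\ell+1}/(\ell+1)$. Two bilinear differential expressions whose integrals agree for arbitrary arguments differ by a total derivative. After including local Schott terms in the charges, we therefore have, at all odd orders through $c^{-11}$,
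$$\dot E=-\mathcal F_E,\qquad\dot J^i=-\mathcal F_J^i,\qquad\dot P^i=-\mathcal F_P^i,\qquad\dot G^i=P^i-\mathcal F_G^i.\tag{5.4}$$

## VI. Reduction to the comoving frame

### A. Covariant equations of motion

Let $\Gamma_0$ be the surface $\mathbf P=\mathbf G=0$ in phase space. With $M=m+E/c^2$, the Poincaré algebra gives
$$\{G^i,P^j\}=M\delta^{ij},\qquad\{G^i,G^j\}=-\varepsilon_{ijk}J^k/c^2.$$
Thus $\Gamma_0$ is a symplectic submanifold, and its symplectic complement is spanned by translations and boosts. On $\Gamma_0$, the vector field $Y$ generated by the Hamiltonian $-\mathcal L_{\rm RR}$ splits uniquely as
$$Y=Y_\parallel+D^i\{\,\cdot\,,P^i\}-A^i\{\,\cdot\,,G^i\}.\tag{6.1}$$
The tangential part $Y_\parallel$ is generated by the restriction of that Hamiltonian to $\Gamma_0$. It involves only the CM moments.

Applying (6.1) to $\mathbf P$ and $\mathbf G$ gives $Y(\mathbf P)=M\mathbf A$ and $Y(\mathbf G)=M\mathbf D+\mathbf A\times\mathbf J/c^2$. The Schott terms of $\mathbf P$ and $\mathbf G$ can be absorbed by a state-dependent translation and boost. This leaves $Y_\parallel$ unchanged, because the conservative flow preserves the splitting (6.1). Equations (5.4) then yield
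$$\mathbf A=-\frac{\boldsymbol{\mathcal F}_P}M,\qquad\mathbf D=-\frac1M\Big(\boldsymbol{\mathcal F}_G+\frac{\mathbf A\times\mathbf J}{c^2}\Big).\tag{6.2}$$

Let $\bar{\mathcal L}_{\rm cons}$ and $\bar{\mathbf y}_A(\mathbf x,\mathbf v)$ be the conservative CM Lagrangian and positions. They are given by Eqs. (4.2) and (3.6)–(3.7) of [25], without the $c^{-5}$ term. Let $\bar{\mathcal L}_{\rm RR}$ be (4.1) evaluated with the CM moments. The motion in an arbitrary inertial frame is then described by
$$\frac{\delta\bar{\mathcal L}_{\rm cons}}{\delta\mathbf x(\tau)}+\frac{\delta\bar{\mathcal L}_{\rm RR}}{\delta\mathbf x(\tau)}=0,\tag{6.3}$$
$$y_A^\alpha(\tau)=Z^\alpha(\tau)+\bar y_A^{\,a}(\mathbf x,\mathbf v)\,e_a^\alpha(\tau),\tag{6.4}$$
$$\frac{dZ^\alpha}{d\tau}=c\,e_0^\alpha+D^ae_a^\alpha,\qquad\frac{de_0^\alpha}{d\tau}=\frac{A^a}ce_a^\alpha,\qquad\frac{de_a^\alpha}{d\tau}=\frac{A^a}ce_0^\alpha.\tag{6.5}$$
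Here $(e_0,e_a)$ is a Minkowski-orthonormal frame, $\tau$ is the comoving time, and $\mathbf v=d\mathbf x/d\tau$.

To prove that (6.3)–(6.5) are equivalent to (4.2), recall that only terms linear in the RR matter. It is enough to compare the perturbations that the two systems induce on each conservative solution.

For a solution at rest, the two agree by construction. During $d\tau$, the conservative solution osculating (6.4) is translated by $\mathbf D\,d\tau$ and boosted by $\mathbf A\,d\tau$, and its internal state changes by $Y_\parallel d\tau$. This is (6.1).

Any other solution is the image of one at rest under a Poincaré transformation $g$. Equations (6.3)–(6.5) are manifestly covariant. Equation (4.2) is covariant up to a shift, because $\mathcal L_{\rm RR}$ changes by a total derivative when both sets of moments are transformed (Sec. V). For the hereditary term only Galilean transformations matter, and they leave $M_{ij}^{(3)}$ unchanged. The two perturbations thus differ by a shift depending on $z$ and $g$. Since $g$ is determined by the conserved charges, this shift is local, which completes the proof.

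Equation (6.3) is closed. The relative motion drives the recoil through (6.2), but the recoil does not act back on it. The only non-local odd-order term in (6.3) is the tail of tail.

### B. The non-local term at 4.5PN order

BFT use the inertial frame in which the binary was initially at rest. In that frame $e_0$ has the velocity $-\boldsymbol\Pi/M$, where $\boldsymbol\Pi=\int^t\boldsymbol{\mathcal F}_P\,dt'=O(7)$. Evaluating (6.4) at equal inertial time gives, through $c^{-11}$,
$$\mathbf y_1-\mathbf y_2=\mathbf x+\frac1{Mc^2}\big[(\boldsymbol\Pi\cdot\bar{\mathbf y}_1)\dot{\bar{\mathbf y}}_1-(\boldsymbol\Pi\cdot\bar{\mathbf y}_2)\dot{\bar{\mathbf y}}_2\big].\tag{6.6}$$
At order $c^{-9}$ this is $\mathbf x+f\mathbf v$, with $f=-\Delta\,\boldsymbol\Pi\cdot\mathbf x/(mc^2)$. It is the same orbit at a displaced time.

The scalars $\boldsymbol{\mathcal F}_P\cdot\mathbf x$ and $\boldsymbol{\mathcal F}_G\cdot\mathbf v$ are odd in $\dot r$, so they are time derivatives of local functions (see Sec. VII A). After a shift we may therefore take
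$$\dot f=-\frac{\Delta}{mc^2}\,\mathbf v\cdot(\boldsymbol\Pi+\boldsymbol{\mathcal F}_G).$$
The displacement $f\mathbf v$ changes the acceleration by $\ddot f\,\mathbf v+2\dot f\,\mathbf a$, with $\mathbf a=-Gm\mathbf n/r^2$. Explicitly,
$$\delta a^i=\frac{G\Delta}{r^2c^2}(2n^iv^j+n^jv^i)\big(\Pi^j+\mathcal F_G^j\big)-\frac\Delta{mc^2}v^iv^j\big(\mathcal F_P^j+\dot{\mathcal F}_G^j\big).\tag{6.7}$$
This is exactly the correction to GII found in Sec. VII of [9], with both its non-local and its local term.

The equations of BFT are thus confirmed in their frame, and their non-locality is traced to the relativity of simultaneity. The unmodified local equations of GII hold in the comoving frame.

## VII. Explicit form of the relative force

Expanding (6.3) directly would require many time derivatives of the 3PN moments. We obtain an equivalent and much shorter form by a shift.

### A. Forces that can be shifted away

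Let $\mathscr R$ be the set of polynomials in $r$, $1/r$, $\ln r$, $\dot r^2$ and $v^2$. Put $\mathbf h=\mathbf x\times\mathbf v$. The variables $\dot r^2$ and $v^2$ can be traded for the Newtonian constants $h^2$ and $v^2/2-Gm/r$. A prime will denote $\partial_r$ with these constants fixed. Every element of $\mathscr R$ has a primitive in $\mathscr R$, so $\dot r$ times such an element is a total time derivative at Newtonian order.

Consider a force $\mathbf Q=\alpha\dot r\mathbf n+\beta\mathbf v$, to be added to $\delta\bar{\mathcal L}_{\rm cons}/\delta\mathbf x$, such that
$$\mathbf Q\cdot\mathbf v=-\mu\frac d{dt}(\dot r\,e),\qquad\mathbf x\times\mathbf Q=-\mu\frac d{dt}(\dot r\,j\,\mathbf h).\tag{7.1}$$
Here $\alpha,\beta,e,j$ are PN series with coefficients in $\mathscr R$. We claim that $\mathbf Q$ is generated by a shift. Through 2PN relative order this was found in [4, 5] by explicit calculation.

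At leading order, the shift $\boldsymbol\xi=\phi\,\dot r\,\mathbf x+f\mathbf v$ generates the force $\mathbf Q_\xi=\mu(\ddot{\boldsymbol\xi}-\boldsymbol\xi\cdot\nabla\mathbf a)$. Its power and torque are the time derivatives of $\mu(\mathbf v\cdot\dot{\boldsymbol\xi}-\mathbf a\cdot\boldsymbol\xi)$ and of $\mu(\mathbf x\times\dot{\boldsymbol\xi}+\boldsymbol\xi\times\mathbf v)$. Using $r\ddot r=v^2-\dot r^2-Gm/r$, we find that they equal (7.1) if
$$f'+2\phi=-j,\qquad\dot r^2(r\phi'-\phi)=jv^2-e.\tag{7.2}$$

At $\dot r=0$, Eqs. (7.1) give $\beta v^2=-\mu\ddot r\,e$ and $\beta=-\mu\ddot r\,j$. Hence $jv^2-e$ is divisible by $\dot r^2$, and (7.2) has the solution in $\mathscr R$
$$\phi=r\int\frac{jv^2-e}{r^2\dot r^2}\,dr,\qquad f=-\int(j+2\phi)\,dr.\tag{7.3}$$
Then $\mathbf Q-\mathbf Q_\xi$ has neither power nor torque at leading order, so it vanishes at that order. By the Noether identities of $\bar{\mathcal L}_{\rm cons}$, the full PN force generated by $\boldsymbol\xi$ again satisfies equations of the form (7.1). The claim follows by induction on the PN order.

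### B. The force

The instantaneous force in (6.3) is odd under time reversal and satisfies the balance laws of Sec. V. By Sec. VII A, we may replace it by any other local force that satisfies the same laws.

Write the conservative acceleration and the instantaneous parts of (5.2) as
$$\mathbf a_{\rm cons}=-\frac{Gm}{r^2}\Big[\mathsf a\,\mathbf n+\mathsf b\,\frac{\dot r\,\mathbf v}{c^2}\Big],\qquad\mathcal F_E=Kc^2u\,\mathsf F,\qquad\boldsymbol{\mathcal F}_J=K\,\mathsf B\,\mathbf h,\tag{7.4}$$
where $K=8G^2m^3\nu^2/(5c^3r^3)$. The functions $\mathsf a,\mathsf b,\mathsf F,\mathsf B$ are known polynomials in $u,w,q$. At 3PN order they also contain $l_0=\ln(r/r_0)$ and the gauge logarithm $l_0'=\ln(r/r_0')$.

The functions $\mathsf a$ and $\mathsf b$ are read from Eqs. (4.2) of [21], $\mathsf F$ from Eqs. (5.2) of [21], and $\mathsf B$ from Eqs. (3.4) of [23]. The terms of relative order $c^{-5}$ in these references are omitted. At leading order $\mathsf F=4w-\frac{11}3q$ and $\mathsf B=2w+2u-3q$.

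We write the relative EOM as
$$\frac{\delta\bar{\mathcal L}_{\rm cons}}{\delta\mathbf x}+K\big(\mathsf A\,\dot r\,\mathbf n-\mathsf B\,\mathbf v\big)+\mu\,\mathbf a_{\rm tt}=0,\tag{7.5}$$
where $\mathbf a_{\rm tt}$ is (4.3) with $\mathbf y_A$ replaced by $\mathbf x$. The instantaneous torque is then $-\boldsymbol{\mathcal F}_J$.

We require the instantaneous power to be $-\mathcal F_E-\frac d{dt}(Kr\dot r\,\mathsf S)$, with $\mathsf S$ independent of $q$. The conservative motion gives
$$r\dot u=-u\dot r,\qquad r\dot w=-2u\dot r(\mathsf a+w\mathsf b),\qquad r\ddot r=c^2[w-q-u(\mathsf a+q\mathsf b)].$$
The requirement becomes
$$q\mathsf A=w\mathsf B-u\mathsf F-\big[w-3q-u(\mathsf a+q\mathsf b)\big]\mathsf S+qu\big[\partial_u+2(\mathsf a+w\mathsf b)\partial_w\big]\mathsf S,\tag{7.6}$$
where $u\partial_ul_0=u\partial_ul_0'=-1$.

Decompose each polynomial as $\mathsf f=\mathsf f^\circ+q\,\mathsf f^\bullet$, with $\mathsf f^\circ=\mathsf f|_{q=0}$. At $q=0$, Eq. (7.6) reads
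$$(w-u\,\mathsf a^\circ)\,\mathsf S=w\mathsf B^\circ-u\mathsf F^\circ.\tag{7.7}$$
This division is described in the Appendix and leaves no remainder. It gives $\mathsf S=\mathsf S_0+\mathsf S_1+\mathsf S_2+\mathsf S_3$, with
$$\begin{aligned}
\mathsf S_0={}&2w,\\
\mathsf S_1={}&w^2\Big(\frac{307}{84}-\frac{137}{21}\nu\Big)+uw\Big(-\frac{271}{42}+\frac{107}{21}\nu\Big)+u^2\Big(\frac4{21}-\frac{16}{21}\nu\Big),\\
\mathsf S_2={}&w^3\Big(\frac{2665}{504}-\frac{1765}{72}\nu+\frac{307}{12}\nu^2\Big)+uw^2\Big(-\frac{262}{63}+\frac{3601}{126}\nu-\frac{175}6\nu^2\Big)\\
&+u^2w\Big(\frac{775}{252}-\frac{1901}{84}\nu+\frac{1471}{126}\nu^2\Big)+u^3\Big(-\frac{362}{189}+\frac{172}{21}\nu-\frac{400}{189}\nu^2\Big),\\
\mathsf S_3={}&w^4\Big(\frac{145919}{22176}-\frac{110423}{2016}\nu+\frac{1079083}{7392}\nu^2-\frac{30229}{264}\nu^3\Big)\\
&+uw^3\Big(\frac{132193}{11088}+\frac{7715}{144}\nu-\frac{1937171}{11088}\nu^2+\frac{10675}{66}\nu^3\Big)\\
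&+u^2w^2\Big(\frac{45462079}{277200}-\frac{856}{35}l_0+\Big[\frac{39916}{693}-\frac{369\pi^2}{64}\Big]\nu+\frac{2287399}{11088}\nu^2-\frac{461093}{5544}\nu^3\Big)\\
&+u^3w\Big(-\frac{4728421}{18900}+\frac{428}{15}l_0+\Big[-\frac{11800001}{35640}+\frac{697\pi^2}{64}+\frac{88}3l_0'\Big]\nu-\frac{45011}{2079}\nu^2+\frac{291211}{12474}\nu^3\Big)\\
&+u^4\Big(\frac{18079}{2079}-\frac{221563}{6237}\nu+\frac{8642}{2079}\nu^2-\frac{29864}{6237}\nu^3\Big).
\end{aligned}\tag{7.8}$$
Using (7.7) in (7.6) and dividing by $q$ gives the polynomial
$$\mathsf A=w\mathsf B^\bullet-u\mathsf F^\bullet+\big[3+u(\mathsf a^\bullet+\mathsf b)\big]\mathsf S+u\big[\partial_u+2(\mathsf a+w\mathsf b)\partial_w\big]\mathsf S,\tag{7.9}$$
truncated at degree four in $u,w,q$.

Equations (7.5), (7.8) and (7.9) give the relative RR force through 5.5PN order. Together with (6.2), (6.4) and (6.5), they determine both world lines in any inertial frame.

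At leading order $\mathsf A=3w+\frac{23}3u$. This is the Iyer–Will force [4] with both of its gauge parameters set to zero.

The lower orders of (7.8) can also be compared with BFT. Write their CM "matter" Schott terms as $Kr\dot r\,e_{\rm BT}$ and $Kr\dot r\,j_{\rm BT}\mathbf h/c^2$. At $\dot r=0$, an acceleration along $\mathbf v$ changes the 2PN energy and angular momentum in the ratio $(v/r)[1+\frac72\nu u(w-u)]$. Their leading force there is $-K(6w-2u)\mathbf v$. The balance laws then require, at $q=0$,
$$e_{\rm BT}-w\,j_{\rm BT}=\mathsf S_0+\mathsf S_1+\mathsf S_2+\tfrac72\nu\,uw\,(6w-2u).$$
The Schott terms in Sec. VI C of [9] satisfy this relation coefficient by coefficient.

## VIII. Circular orbits

For quasi-circular motion we write
$$\mathbf a=-\omega^2\mathbf x-\frac{32G^3m^3\nu}{5c^5r^4}\,\mathcal B\,\mathbf v.\tag{8.1}$$
We keep the integer powers of $u$ in $\mathcal B$; the half-integer ones belong to the even orders of the EOM. Since $\mathbf x\times\mathbf a=\dot{\mathbf h}$, the coefficient of $\mathbf v$ in (8.1) is $d\ln(r^2\omega)/dt$.

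The radial equation $w=u\,\mathsf a^\circ$ gives
$$\begin{aligned}
-2\frac{d\ln(r^2\omega)}{d\ln u}={}&1+(3-\nu)u-\Big(3+\frac{53}2\nu+\nu^2\Big)u^2\\
&+\Big(3+\Big[\frac{53517}{280}-\frac{123\pi^2}{64}-66\,l_0'\Big]\nu+\frac94\nu^2-\nu^3\Big)u^3.
\end{aligned}\tag{8.2}$$

The hereditary force corrects the leading power by the last term of (3.4), evaluated at $\varpi=2\omega$. The scale $r_0$ cancels against $\mathsf F^\circ$ and leaves the combination
$$\chi=\frac{16\pi^2}3-\frac{1712}{105}\gamma_{\rm E}-\frac{856}{105}\ln(16u).$$
Dividing the power by $dE/du$, with the 3PN energy of [25], we find
$$\begin{aligned}
\dot u=\frac{64c^3\nu u^5}{5Gm}\Big\{&1-\Big(\frac{1751}{336}+\frac74\nu\Big)u+\Big(\frac{303455}{18144}+\frac{40981}{2016}\nu+\frac{\nu^2}2\Big)u^2\\
&+\Big(\frac{10647874763}{139708800}+\chi+\Big[-\frac{135326873}{362880}+\frac{615\pi^2}{64}+\frac{22}3l_0'\Big]\nu-\frac{54389}{2688}\nu^2+\frac3{32}\nu^3\Big)u^3\Big\}.
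\end{aligned}\tag{8.3}$$
The factor $\mathcal B$ is the product of (8.2) and the braces in (8.3):
$$\begin{aligned}
\mathcal B={}&1-\Big(\frac{743}{336}+\frac{11}4\nu\Big)u+\Big(-\frac{34639}{18144}-\frac{12521}{2016}\nu+\frac54\nu^2\Big)u^2\\
&+\Big(\frac{20261009063}{139708800}+\chi+\Big[\frac{703513}{120960}+\frac{123\pi^2}{16}-\frac{176}3l_0'\Big]\nu+\frac{119141}{8064}\nu^2+\frac{11}{32}\nu^3\Big)u^3.
\end{aligned}\tag{8.4}$$
The first line agrees with BFT. The second is the 5.5PN term. It is the value one would infer by assuming energy balance with the 3PN flux, and here it follows from the force.

In addition, the conservative part of (4.3) contributes $\frac{27392\pi}{525}\nu\,u^{11/2}\,Gm/r^3$ to $\omega^2$.

## IX. Conclusion

We have derived the odd-order part of the EOM of non-spinning compact binaries through 5.5PN order, for general orbits and in a general frame. The tail-of-tail term is included with no expansion in eccentricity, and the four balance laws follow from the force. The recoil enters only through the motion of the comoving frame, which reconciles the non-local equations of BFT with the local ones of GII.

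The derivation has the status usual in this subject: it is carried out within formal matched expansions. Our RR gauge differs by shifts from both the harmonic and the extended Burke–Thorne gauges, and we have not computed these shifts at order $c^{-11}$. The 5PN terms quadratic in the RR depend on the gauge chosen at 2.5PN order, and must be transformed accordingly before being added to (7.5).

## Appendix: Data for the division (7.7)

We list the values at $\dot r=0$ of the functions (7.4), taken from [21, 23] and converted to our normalization. The subscript is the PN order.

The acceleration has $\mathsf a_0^\circ=1$ and
$$\begin{aligned}
\mathsf a_1^\circ={}&(1+3\nu)w-(4+2\nu)u,\\
\mathsf a_2^\circ={}&(3\nu-4\nu^2)w^2+\big(-\tfrac{13}2\nu+2\nu^2\big)uw+\big(9+\tfrac{87}4\nu\big)u^2,\\
\mathsf a_3^\circ={}&\big(\tfrac{11}4\nu-\tfrac{49}4\nu^2+13\nu^3\big)w^3+\big(\tfrac{75}4\nu+8\nu^2-10\nu^3\big)uw^2\\
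&+\big(\big[-\tfrac{26987}{840}-\tfrac{123\pi^2}{64}+22l_0'\big]\nu+\nu^3\big)u^2w+\big(-16+\big[-\tfrac{437}4+\tfrac{41\pi^2}{16}\big]\nu-\tfrac{71}2\nu^2\big)u^3.
\end{aligned}$$

The energy flux has $\mathsf F_0^\circ=4w$ and
$$\begin{aligned}
\mathsf F_1^\circ={}&w^2\big(\tfrac{785}{84}-\tfrac{71}7\nu\big)+uw\big(-\tfrac{680}{21}+\tfrac{40}{21}\nu\big)+u^2\big(\tfrac4{21}-\tfrac{16}{21}\nu\big),\\
\mathsf F_2^\circ={}&w^3\big(\tfrac{94}7-\tfrac{5497}{126}\nu+\tfrac{2215}{63}\nu^2\big)+uw^2\big(-\tfrac{494}7+\tfrac{5237}{63}\nu-\tfrac{199}9\nu^2\big)\\
&+u^2w\big(\tfrac{281473}{2268}+\tfrac{2273}{63}\nu+\tfrac{52}{27}\nu^2\big)+u^3\big(-\tfrac{506}{189}+\tfrac{76}7\nu-\tfrac{16}{27}\nu^2\big),\\
\mathsf F_3^\circ={}&w^4\big(\tfrac{80315}{3696}-\tfrac{694427}{5544}\nu+\tfrac{604085}{2772}\nu^2-\tfrac{33970}{231}\nu^3\big)\\
&+uw^3\big(-\tfrac{61669}{924}+\tfrac{95321}{252}\nu-\tfrac{955013}{2772}\nu^2+\tfrac{94510}{693}\nu^3\big)\\
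&+u^2w^2\big(\tfrac{598614941}{623700}-\tfrac{3424}{35}l_0+\big[\tfrac{159584}{2079}-\tfrac{369\pi^2}{16}\big]\nu+\tfrac{1300907}{8316}\nu^2-\tfrac{161783}{6237}\nu^3\big)\\
&+u^3w\big(-\tfrac{98433968}{155925}+\tfrac{3424}{105}l_0+\big[-\tfrac{6356291}{5670}+\tfrac{451\pi^2}{16}+\tfrac{176}3l_0'\big]\nu+\tfrac{7450}{231}\nu^2-\tfrac{841}{567}\nu^3\big)\\
&+u^4\big(\tfrac{37571}{2079}-\tfrac{59848}{891}\nu-\tfrac{6038}{297}\nu^2-\tfrac{3464}{6237}\nu^3\big).
\end{aligned}$$

The angular momentum flux has $\mathsf B_0^\circ=2w+2u$ and
$$\begin{aligned}
\mathsf B_1^\circ={}&w^2\big(\tfrac{307}{84}-\tfrac{137}{21}\nu\big)-uw\big(\tfrac{58}{21}+\tfrac{95}{21}\nu\big)+u^2\big(-\tfrac{745}{42}+\tfrac1{21}\nu\big),\\
\mathsf B_2^\circ={}&w^3\big(\tfrac{2665}{504}-\tfrac{1765}{72}\nu+\tfrac{307}{12}\nu^2\big)+uw^2\big(\tfrac{55}{168}-\tfrac{491}{504}\nu+\tfrac{2011}{252}\nu^2\big)\\
&+u^2w\big(-\tfrac{10651}{252}+\tfrac{1131}{28}\nu-\tfrac{857}{63}\nu^2\big)+u^3\big(\tfrac{85181}{1134}+\tfrac{7829}{252}\nu+\tfrac{11}{18}\nu^2\big),\\
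\mathsf B_3^\circ={}&w^4\big(\tfrac{145919}{22176}-\tfrac{110423}{2016}\nu+\tfrac{1079083}{7392}\nu^2-\tfrac{30229}{264}\nu^3\big)\\
&+uw^3\big(\tfrac{483097}{22176}-\tfrac{60913}{2464}\nu+\tfrac{28711}{7392}\nu^2+\tfrac{91}{264}\nu^3\big)\\
&+u^2w^2\big(\tfrac{5112059}{46200}-\tfrac{856}{35}l_0+\big[\tfrac{3152431}{11088}-\tfrac{369\pi^2}{64}\big]\nu-\tfrac{407999}{5544}\nu^2+\tfrac{154421}{1848}\nu^3\big)\\
&+u^3w\big(\tfrac{1229915081}{2494800}-\tfrac{4708}{105}l_0-\big[\tfrac{8689013}{45360}+\tfrac{41\pi^2}{16}+\tfrac{44}3l_0'\big]\nu+\tfrac{184003}{1584}\nu^2-\tfrac{155339}{5544}\nu^3\big)\\
&+u^4\big(-\tfrac{23889947}{89100}+\tfrac{428}{105}l_0+\big[-\tfrac{6216953}{10395}+\tfrac{779\pi^2}{64}+\tfrac{88}3l_0'\big]\nu-\tfrac{2045}{252}\nu^2+\tfrac{2225}{1386}\nu^3\big).
\end{aligned}$$

At order $n$, Eq. (7.7) reads
$$(w-u)\,\mathsf S_n=w\mathsf B_n^\circ-u\mathsf F_n^\circ+u\sum_{k=1}^n\mathsf a_k^\circ\,\mathsf S_{n-k}.$$
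Order the right side by increasing powers of $u$. The coefficients of $\mathsf S_n$ are the successive partial sums of its coefficients, and the remainder is their total sum.

For example, the rational $\nu^0$ coefficients at $n=3$, multiplied by $4989600$, are
$$32831775,\quad26655075,\quad758830572,\quad-2066620566,\quad1291692744,\quad-43389600.$$
Their partial sums give the rational $\nu^0$ terms of $\mathsf S_3$, and their total is zero. The total also vanishes for every other power of $\nu$, and separately for the terms in $\pi^2$, $l_0$ and $l_0'$.
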